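\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\def\Xint#1{\mathchoice
   {\XXint\displaystyle\textstyle{#1}}%
   {\XXint\textstyle\scriptstyle{#1}}%
   {\XXint\scriptstyle\scriptscriptstyle{#1}}%
   {\XXint\scriptscriptstyle\scriptscriptstyle{#1}}%
   \!\int}
\def\XXint#1#2#3{{\setbox0=\hbox{$#1{#2#3}{\int}$}
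     \vcenter{\hbox{$#2#3$}}\kern-.5\wd0}}
\def\aver#1{\Xint-_{#1}}

\title[Leibniz rule via maximal functions]{Leibniz rule and algebra properties for
Sobolev spaces on manifolds via maximal functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Leibniz rule of Badr, Bernicot and Russ for the
Bessel-type Sobolev spaces $W^{\alpha,p}_L$ associated with a semigroup $e^{-tL}$ on a
doubling Riemannian manifold with a Poincar\'e inequality. The only theorem of harmonic
analysis that we use is the Hardy--Littlewood maximal theorem. No paraproduct, square
function or vector-valued inequality is needed. The proof gives the homogeneous and the
non-homogeneous estimates for all the original exponents. It also removes the
assumption of a bounded $H_\infty$-calculus and includes the endpoint $\alpha=1$.
\end{abstract}

\maketitle

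\begin{quote}
\footnotesize\tableofcontents
\end{quote}

\section{Introduction}

\subsection{The Euclidean setting}

Let $1<p<\infty$ and $\alpha>0$. Strichartz \cite{St} showed that the Bessel potential
space $W^{\alpha,p}(\R^d)$ is stable under products when $\alpha p>d$. Kato and Ponce
\cite{KP} obtained the same conclusion for $W^{\alpha,p}\cap L^\infty$ with no
restriction on $\alpha p$, and the homogeneous spaces were treated in \cite{GK}. Behind
these results lies a Leibniz inequality for $D^\alpha=(-\Delta)^{\alpha/2}$. Kenig, Ponce
and Vega \cite{KPV} refined it by estimating the commutator
\[ D^\alpha(fg)-gD^\alpha f-fD^\alpha g . \]
The classical proofs use paraproducts. Shorter ones are due to D'Ancona \cite{DA}, who
starts from the singular integral formula for the commutator, and to Lenzmann and
Schikorra \cite{LS}, who use harmonic extensions. Both still rely on Littlewood--Paley
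theory.

Some neighbouring results only require maximal functions. This is the case for the
pointwise interpolation inequalities of Maz'ya and Shaposhnikova \cite{MS}, and for the
product rule of Gatto and Segovia \cite{GS} for Haj{\l}asz gradients. We show here that
the Leibniz rule for Bessel-type spaces belongs to this elementary family, even in a
rough geometric setting.

\subsection{On Riemannian manifolds}

Coulhon, Russ and Tardivel-Nachef \cite{CRT} carried Strichartz's method over to Lie
groups and manifolds, using pointwise bounds on the gradient of the heat kernel. Badr,
Bernicot and Russ \cite{BBR} then proved the Leibniz rule for a general operator $L$,
from off-diagonal decay of $e^{-tL}$, boundedness of the Riesz transform and a
Poincar\'e inequality. They give one argument by paraproducts and, for the algebra
property, another by quadratic functionals. Both need square function estimates in
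$L^p$, which are extrapolated from the $H_\infty$-calculus on $L^2$, together with
vector-valued inequalities for the maximal function and the Riesz transform.

Later, Bernicot, Coulhon and Frey \cite{BCF} and Bernicot and Frey \cite{BF} obtained the
algebra property from $L^p$ bounds on $\nabla e^{-tL}$, without a Poincar\'e inequality.
They assume Gaussian kernel bounds and either a Dirichlet form or a ``carr\'e du champ''
identity, so their hypotheses and ours are not comparable. Their proofs again combine
paraproducts with square functions, and add extrapolation or tent spaces. For the
Laplace--Beltrami operator, an exact formula for the commutator was recently found in
\cite{CG}.

The aim of this paper is to prove the theorem of \cite{BBR} without any of these tools.

\subsection{Results}

The hypotheses $(D)$, $(P_s)$, $(P_{s,loc})$ and Assumption \ref{ass}, which introduces
the order $m>1$ of $L$ and the exponents $s_-<2<s_+$, are stated in Section
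\ref{sec:pre}.

\begin{dfn}
For $\alpha\geq0$ and $s_-<p<\infty$, the space $W^{\alpha,p}_L$ is the domain of the
fractional power $L^{\alpha/m}$ in $L^p$, normed by
$\|f\|_{W^{\alpha,p}_L}:=\|f\|_{p}+\|L^{\alpha/m}f\|_{p}$.
\end{dfn}

The following statement contains the main result of \cite{BBR} (Theorem 1.2 there).

\begin{thm}\label{thm:main}
Let $M$ be a complete Riemannian manifold satisfying $(D)$ and $(P_{s,loc})$ for some
$s\geq1$, and let $L$ satisfy Assumption \ref{ass}. Let $\alpha\in[0,1]$ and let $r>1$
with $r\geq s$. Suppose that $p_1,q_2\in[r,\infty)$ and $p_2,q_1\in(r,\infty]$ satisfy
\[ \frac1r=\frac1{p_1}+\frac1{q_1}=\frac1{p_2}+\frac1{q_2},
   \qquad r,p_1,q_2\in(s_-,s_+). \]
If $f\in W^{\alpha,p_1}_L\cap L^{p_2}$ and $g\in W^{\alpha,q_2}_L\cap L^{q_1}$, then
$fg\in W^{\alpha,r}_L$ and
\begin{equation}\label{eq:inhom}
\|fg\|_{W^{\alpha,r}_L}\lesssim
\|f\|_{W^{\alpha,p_1}_L}\|g\|_{q_1}+\|f\|_{p_2}\|g\|_{W^{\alpha,q_2}_L}.
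\end{equation}
If the global inequality $(P_s)$ holds, then also
\begin{equation}\label{eq:hom}
\|L^{\alpha/m}(fg)\|_{r}\lesssim
\|L^{\alpha/m}f\|_{p_1}\|g\|_{q_1}+\|f\|_{p_2}\|L^{\alpha/m}g\|_{q_2}.
\end{equation}
\end{thm}

To treat both cases at once, we write throughout the paper $\beta:=\alpha/m$ and
\[ [f]_p:=\begin{cases}
\|L^\beta f\|_p & \text{if $(P_s)$ is assumed},\\
\|f\|_p+\|L^\beta f\|_p & \text{if only $(P_{s,loc})$ is assumed}.
\end{cases} \]
What we really prove is a commutator estimate.

\begin{thm}\label{thm:comm}
In the situation of Theorem \ref{thm:main}, with $\alpha>0$, one has
$fg\in W^{\alpha,r}_L$ and
\[ \big\|L^\beta(fg)-gL^\beta f-fL^\beta g\big\|_r\lesssim
\big([f]_{p_1}\|g\|_{q_1}\big)^{1/2}\big(\|f\|_{p_2}[g]_{q_2}\big)^{1/2}. \]
\end{thm}

The algebra properties follow.

\begin{cor}\label{cor:alg}
Let $M$, $L$ and $\alpha$ be as in Theorem \ref{thm:main}, and let
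$\max(s,s_-)<p<s_+$.
\begin{enumerate}
\item The space $W^{\alpha,p}_L\cap L^\infty$ is an algebra, and
$[fg]_p\lesssim[f]_p\|g\|_\infty+\|f\|_\infty[g]_p$.
\item Under $(P_s)$, the same holds for $\dot W^{\alpha,p}_L\cap L^\infty$, understood
as the completion of $W^{\alpha,p}_L\cap L^\infty$ for the norm
$\|L^\beta f\|_p+\|f\|_\infty$.
\item If $\mu(B(x,\rho))\gtrsim\rho^d$ for $x\in M$ and $0<\rho\leq1$, and if
$\alpha p>d$, then $W^{\alpha,p}_L$ embeds in $L^\infty$ and is itself an algebra.
\end{enumerate}
\end{cor}

In (2) a convention has to be chosen, since \cite{BBR} does not specify how $L^\beta$
acts on functions that are only locally integrable. We use a completion, as in
\cite{BF}. Theorems \ref{thm:main} and \ref{thm:comm} do not depend on this choice.

\begin{rem}
Theorem 1.2 of \cite{BBR} also requires $\alpha<1$, $s<2$ and a bounded
$H_\infty$-calculus on $L^2$. It is deduced there from Theorem 4.6, which imposes two
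more conditions: $\delta>1+d/s_-$, where $\delta$ is the rate of off-diagonal decay, and
$r/(r-1)\in(s_-,s_+)$. None of these is needed below. The case $\alpha=1$ appears in
\cite[Theorem 1.5]{BBR} with a reverse Riesz inequality in place of the Poincar\'e
inequality.
\end{rem}

Let us explain why square functions can be avoided. The commutator only involves the
product $(f(y)-f(x))(g(y)-g(x))$, so slightly more than $\alpha/2$ derivatives of each
factor are enough. We can therefore afford to lose regularity. The hypothesis
$L^\beta f\in L^{p_1}$ easily controls the \emph{supremum} over the scales of
$t^{-\beta}|f-e^{-tL}f|$. Interpolating pointwise with $f\in L^{p_2}$ turns this supremum
into an $\ell^p$ \emph{sum}, at the cost of a small loss of regularity and a small change
of exponent. As $(s_-,s_+)$ is open, the new exponent $p$ stays in it. The $\ell^p$ sum
commutes with the $L^p$ norm, so the gradient bound can be applied one scale at a time.

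The ingredients are classical. Reducing the commutator to a product of differences is
the starting point of \cite{DA}. Balancing two pointwise bounds is Hedberg's device
\cite{He}. Its use for interpolation inequalities comes from \cite{MS}, and the gain of
summability over the scales is Oru's lemma, see \cite{BM}. The fractional sharp maximal
function is that of Calder\'on and Scott \cite{CS}. To our knowledge, what is new is to
combine them as above.

\medskip

Section \ref{sec:pre} collects the hypotheses and their immediate consequences. In
Section \ref{sec:sob} we prove an inequality of Gagliardo--Nirenberg type. Theorems
\ref{thm:main} and \ref{thm:comm} are deduced from it in Section \ref{sec:proof}. Section
\ref{sec:alg} contains the proof of Corollary \ref{cor:alg} and a remark on orders
$\alpha>1$.

\section{Preliminaries}\label{sec:pre}

We denote by $\mu$, $\dist$ and $\nabla$ the Riemannian measure, distance and gradient of
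$M$, and by $\|\cdot\|_p$ the norm of $L^p=L^p(M,\mu)$. The dilate of a ball $B$ about its
center by a factor $\lambda$ is $\lambda B$, and $f_B=\aver{B}f\,d\mu$ is the mean of $f$
on $B$. Constants implicit in $\lesssim$ depend only on the exponents and on the
constants in the hypotheses. Inequalities between functions hold almost everywhere.

We shall use the following inequality three times. For $a,b>0$, $\lambda>1$ and
$U,V\geq0$,
\begin{equation}\label{eq:min}
\int_0^\infty\min(Ut^a,Vt^{-b})\,\frac{dt}t
+\sum_{j\in\Z}\min(U\lambda^{ja},V\lambda^{-jb})
\leq C_{a,b,\lambda}\,U^{\frac b{a+b}}V^{\frac a{a+b}}.
\end{equation}
To prove it, split the integral and the sum at the point where the two bounds coincide.

\subsection{The doubling property}

We assume that
\begin{equation}\tag{$D$}
\mu(B(x,2\rho))\lesssim\mu(B(x,\rho))\qquad(x\in M,\ \rho>0).
\end{equation}
For $q\geq1$, set $\M_qh(x):=\sup_{B\ni x}\big(\aver{B}|h|^q\,d\mu\big)^{1/q}$.

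\begin{thm}[Maximal theorem, \cite{CW}]
Under $(D)$, the operator $\M_q$ is bounded on $L^p$ whenever $1\leq q<p\leq\infty$.
Moreover $|h|\leq\M_qh$.
\end{thm}

\begin{dfn}
For $f\in L^1_{loc}$ and $\gamma>0$, let
\[ \osc_Bf:=\aver{B}|f-f_B|\,d\mu,\qquad
f^\#_\gamma(x):=\sup_{B\ni x}\rho(B)^{-\gamma}\osc_Bf, \]
where $\rho(B)$ is the radius of the ball $B$.
\end{dfn}

Note that $\osc_B$ is a seminorm and that $\osc_Bf\leq2\aver{B}|f|\,d\mu$. The next lemma
is well known, see for instance \cite{HK}.

\begin{lem}\label{lem:haj}
If $x\neq y$ are Lebesgue points of $f$, then
\[ |f(x)-f(y)|\lesssim\dist(x,y)^\gamma\big(f^\#_\gamma(x)+f^\#_\gamma(y)\big). \]
\end{lem}

\begin{proof}
Let $\rho=\dist(x,y)$ and $B_0=B(x,2\rho)$. Fix $z\in\{x,y\}$ and put
$B_k=B(z,2^{1-k}\rho)$ for $k\geq1$. These balls decrease and contain $z$, and consecutive
ones have comparable measures by $(D)$. Hence
\[ |f(z)-f_{B_0}|\leq\sum_{k\geq0}|f_{B_{k+1}}-f_{B_k}|
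\lesssim\sum_{k\geq0}\osc_{B_k}f\lesssim\rho^\gamma f^\#_\gamma(z). \qedhere \]
\end{proof}

\subsection{Poincar\'e inequality}

For $s\geq1$, the global Poincar\'e inequality $(P_s)$ states that
\begin{equation}\tag{$P_s$}
\Big(\aver{B}|u-u_B|^s\,d\mu\Big)^{1/s}\lesssim
\rho(B)\Big(\aver{B}|\nabla u|^s\,d\mu\Big)^{1/s}
\end{equation}
for all balls $B$ and all $u\in W^{1,s}_{loc}(M)$. The local inequality $(P_{s,loc})$ is
the same statement restricted to $\rho(B)\leq1$. The left-hand side dominates $\osc_Bu$,
and this is all we shall use.

\subsection{Framework for the semigroup}

Let $L$ be an operator of type $\omega<\pi/2$ on $L^2$. Thus $-L$ generates a bounded
holomorphic semigroup $e^{-zL}$ on $L^2$. We write $P_t:=e^{-tL}$ for $t>0$.

\begin{ass}\label{ass}
There are $m>1$, $\delta>1$ and $s_-<2<s_+$ with the following properties.
\begin{enumerate}
\item[(a)] For $z$ in some sector around $(0,\infty)$ and every ball $B$ of radius
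$|z|^{1/m}$,
\[ \|e^{-zL}h\|_{L^\infty(B)}\lesssim
\sum_{k\geq0}2^{-k\delta}\Big(\aver{2^kB}|h|^{s_-}\,d\mu\Big)^{1/s_-}. \]
\item[(b)] The Riesz transform $\nabla L^{-1/m}$ is bounded on $L^p$ for $s_-<p<s_+$.
\item[(c)] $P_t\mathbf 1=\mathbf 1$ for all $t>0$.
\end{enumerate}
\end{ass}

This is the assumption of \cite{BBR} with the $H_\infty$-calculus removed. By Jensen's
inequality we may replace $s_-$ by $\max(s_-,1)$, so we suppose that $s_-\geq1$.

Let $\mathcal X$ be the space of functions for which the sum in (a) is finite. By $(D)$
it does not depend on $B$, and it contains $L^p$ for $s_-\leq p\leq\infty$. Bounded
functions with compact support are dense in $\mathcal X$, by dominated convergence. So
$e^{-zL}$ extends to $\mathcal X$ with (a) preserved, and this gives (c) its meaning.

\begin{lem}\label{lem:sg}
For $t>0$, $h\in\mathcal X$ and almost every $x$,
\begin{equation}\label{eq:ptw}
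|P_th(x)|\lesssim\sum_{k\geq0}2^{-k\delta}
\Big(\aver{B(x,2^kt^{1/m})}|h|^{s_-}\,d\mu\Big)^{1/s_-}\lesssim\M_{s_-}h(x).
\end{equation}
For $s_-<p<\infty$, $(P_t)$ is a bounded strongly continuous semigroup on $L^p$. For
$s_-<p<s_+$,
\begin{equation}\label{eq:G}
\|P_th\|_p+t^{1/m}\|\nabla P_th\|_p\lesssim\|h\|_p .
\end{equation}
\end{lem}

\begin{proof}
Cover $M$ by countably many balls $B$ of radius $t^{1/m}$. If $x\in B$, then $2^kB$ is
contained in $B(x,2^{k+1}t^{1/m})$ and has comparable measure. Thus (a) gives
\eqref{eq:ptw}.

The same argument for complex $z$, with the maximal theorem, bounds $e^{-zL}$ uniformly
on $L^p$ for all $p>s_-$. By interpolation with $L^2$, it is a strongly continuous,
bounded holomorphic semigroup on $L^p$ when $s_-<p<\infty$. Any such semigroup satisfies
$\|L^{1/m}P_th\|_p\lesssim t^{-1/m}\|h\|_p$. Since
$\nabla P_th=(\nabla L^{-1/m})L^{1/m}P_th$, condition (b) gives \eqref{eq:G} for
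$h\in L^2\cap L^p$, and then for $h\in L^p$ by density.
\end{proof}

From now on, only Lemma \ref{lem:sg} and condition (c) are used.

\section{Generalized Sobolev spaces}\label{sec:sob}

In this section $0<\alpha\leq1$, so that $0<\beta<1$.

\subsection{Fractional powers}

We recall two general facts. The first is the standard description of the domain of a
fractional power.

\begin{thm}[\cite{BBW}, see also \cite{LR}]\label{thm:bbw}
Let $-L$ generate a bounded strongly continuous semigroup $(P_t)$ on a Banach space, and
let $0<\beta<1$. A vector $h$ lies in the domain of $L^\beta$ if and only if
\[ D_\eta h:=c_\beta\int_\eta^\infty(h-P_th)\,\frac{dt}{t^{1+\beta}},
\qquad c_\beta:=\frac{\beta}{\Gamma(1-\beta)}, \]
converges in norm as $\eta\to0$. In that case the limit is $L^\beta h$.
\end{thm}

The second is the identity \eqref{eq:west} below, which belongs to Westphal's calculus
\cite{W}.

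\begin{lem}\label{lem:diff}
If $s_-<p<\infty$ and $f\in W^{\alpha,p}_L$, then
$|f-P_tf|\lesssim t^\beta\M_{s_-}(L^\beta f)$ for all $t>0$.
\end{lem}

\begin{proof}
Let $\Gamma(\beta)k_t(\tau):=\tau^{\beta-1}-(\tau-t)^{\beta-1}\mathbf 1_{\{\tau>t\}}$, so
that $\int_0^\infty|k_t|\,d\tau=2t^\beta/\Gamma(1+\beta)$. In view of \eqref{eq:ptw}, it
suffices to check that
\begin{equation}\label{eq:west}
f-P_tf=\int_0^\infty k_t(\tau)P_\tau L^\beta f\,d\tau .
\end{equation}
For $\lambda>0$, put $u_\lambda=(L+\lambda)^\beta f$. It is standard
\cite[Chapter 3]{Ha} that $u_\lambda\to L^\beta f$ in $L^p$ as $\lambda\to0$, and that
$\Gamma(\beta)f=\int_0^\infty\tau^{\beta-1}e^{-\lambda\tau}P_\tau u_\lambda\,d\tau$. The
semigroup law then gives
\[ f-e^{-\lambda t}P_tf=\int_0^\infty k_t(\tau)e^{-\lambda\tau}P_\tau u_\lambda\,d\tau, \]
and \eqref{eq:west} follows by letting $\lambda\to0$.
\end{proof}

\subsection{A Gagliardo--Nirenberg inequality}

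This is the only place where the gradient and the Poincar\'e inequality intervene.

\begin{prop}\label{prop:GN}
Let $p_1\in(s_-,s_+)$ with $p_1\geq s$, and let $\max(s,s_-)<p_2\leq\infty$. For
$0<\theta<1$, define $p(\theta)$ by
\[ \frac1{p(\theta)}=\frac\theta{p_1}+\frac{1-\theta}{p_2}. \]
Then every $f\in W^{\alpha,p_1}_L\cap L^{p_2}$ satisfies
\begin{equation}\label{eq:GN}
\|f^\#_{\theta\alpha}\|_{p(\theta)}\lesssim[f]_{p_1}^{\theta}\|f\|_{p_2}^{1-\theta}.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: $\theta$ close to $1$.} Write $p=p(\theta)$ and $\gamma=\theta\alpha<1$. We
always have $p>\max(s,s_-)$ and $f\in L^p$. In this step we suppose that $p<s_+$, which
is true for $\theta$ close to $1$. For $j\in\Z$, set
\[ \ell_j:=2^{j/m},\qquad u_j:=f-P_{2^j}f,\qquad
v_j:=P_{2^j}u_j=P_{2^j}f-P_{2^{j+1}}f . \]
By Lemma \ref{lem:diff} and \eqref{eq:ptw},
$|u_j|\lesssim\min\big(\ell_j^\alpha\M_{s_-}(L^\beta f),\M_{s_-}f\big)$. So
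\eqref{eq:min}, with $a=(\alpha-\gamma)p$ and $b=\gamma p$, yields
\[ \sum_j\big(\ell_j^{-\gamma}|u_j|\big)^p\lesssim
\big(\M_{s_-}(L^\beta f)\big)^{\theta p}\big(\M_{s_-}f\big)^{(1-\theta)p}. \]
Consider the function
\[ w:=\sup_j\ \ell_j^{-\gamma}\big(|v_j|+\ell_j|\nabla v_j|\big). \]
We bound the supremum by the $\ell^p$ norm and apply \eqref{eq:G} to each
$v_j=P_{2^j}u_j$. By the previous inequality, H\"older's inequality and the maximal
theorem,
\begin{equation}\label{eq:w}
\|w\|_p\lesssim\Big(\sum_j\ell_j^{-\gamma p}\|u_j\|_p^p\Big)^{1/p}
\lesssim\|L^\beta f\|_{p_1}^\theta\|f\|_{p_2}^{1-\theta}.
\end{equation}

Let $B\ni x$ be a ball of radius $\rho$ on which the Poincar\'e inequality holds. We have
\[ f=\sum_{j=-n}^{n-1}v_j+u_{-n}+P_{2^n}f . \]
As $n\to\infty$, $\|u_{-n}\|_p\to0$ by strong continuity and
$\|\nabla P_{2^n}f\|_p\to0$ by \eqref{eq:G}. So the oscillations of the last two terms
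on $B$ tend to $0$. The trivial bound and the Poincar\'e inequality give respectively
\[ \osc_Bv_j\lesssim\ell_j^\gamma\M_sw(x)\qquad\text{and}\qquad
\osc_Bv_j\lesssim\rho\,\ell_j^{\gamma-1}\M_sw(x). \]
Therefore, by \eqref{eq:min},
\[ \osc_Bf\leq\sum_j\osc_Bv_j\lesssim
\M_sw(x)\sum_j\min\big(\ell_j^\gamma,\rho\,\ell_j^{\gamma-1}\big)
\lesssim\rho^\gamma\M_sw(x). \]
Under $(P_s)$, this says that $f^\#_\gamma\lesssim\M_sw$. Under $(P_{s,loc})$, we use
$\rho^{-\gamma}\osc_Bf\leq2\M_1f(x)$ for $\rho>1$ and obtain
$f^\#_\gamma\lesssim\M_sw+\M_1f$. Since $p>s$ and
$\|f\|_p\leq\|f\|_{p_1}^\theta\|f\|_{p_2}^{1-\theta}$, in both cases \eqref{eq:GN}
follows from \eqref{eq:w} and the maximal theorem.

\smallskip
\emph{Step 2: smaller values of $\theta$.} Write $\theta=\kappa\theta_0$, where
$0<\kappa<1$ and $\theta_0$ is covered by Step 1. For $B\ni x$ we have
$\osc_Bf\leq(\osc_Bf)^\kappa(2\M_1f(x))^{1-\kappa}$, and hence
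\[ f^\#_{\theta\alpha}\leq\big(f^\#_{\theta_0\alpha}\big)^\kappa(2\M_1f)^{1-\kappa}. \]
As $1/p(\theta)=\kappa/p(\theta_0)+(1-\kappa)/p_2$, H\"older's inequality and the maximal
theorem give \eqref{eq:GN}.
\end{proof}

\section{Proof of Theorem \ref{thm:main} using the commutator}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:comm}]
By H\"older's inequality and Lemma \ref{lem:sg}, $fg\in L^r$ and
\[ C_t:=P_t(fg)-gP_tf-fP_tg+fg \]
is a bounded continuous function of $t>0$ with values in $L^r$. In the notation of
Theorem \ref{thm:bbw},
\begin{equation}\label{eq:id}
D_\eta(fg)=gD_\eta f+fD_\eta g-c_\beta\int_\eta^\infty C_t\,\frac{dt}{t^{1+\beta}}.
\end{equation}

Fix $t>0$. For constants $a$ and $b$, condition (c) gives
\[ P_t[(f-a)(g-b)]=P_t(fg)-bP_tf-aP_tg+ab . \]
Apply the first inequality in \eqref{eq:ptw} to $(f-a)(g-b)$. Outside one null set, the
result holds for all $a,b\in\Q+i\Q$, hence for all complex $a,b$ by continuity. Taking
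$a=f(x)$ and $b=g(x)$, we get for almost every $x$
\begin{equation}\label{eq:Ct}
|C_t(x)|\lesssim\sum_{k\geq0}2^{-k\delta}
\Big(\aver{B(x,2^kt^{1/m})}|f-f(x)|^{s_-}|g-g(x)|^{s_-}\,d\mu\Big)^{1/s_-}.
\end{equation}

For $0<\theta<1$, let $p(\theta)$ be as in Proposition \ref{prop:GN} and put
\[ \frac1{q(\theta)}:=\frac\theta{q_2}+\frac{1-\theta}{q_1},\qquad
\frac1{r(\theta)}:=\frac1{p(\theta)}+\frac1{q(\theta)}. \]
The function $1/r(\theta)$ is affine and equals $1/r$ at $\theta=1/2$. Since $r>s_-$ and
$\alpha<\delta$, we can fix $\eps\in(0,1)$ so small that $\theta_\pm:=(1\pm\eps)/2$
satisfy
\[ r(\theta_\pm)>s_-\qquad\text{and}\qquad(1+\eps)\alpha<\delta . \]
Define
\[ F_\pm:=f^\#_{\theta_\pm\alpha},\qquad G_\pm:=g^\#_{\theta_\pm\alpha},\qquad
H_\pm:=\M_{s_-}(F_\pm G_\pm)+\M_{s_-}F_\pm\cdot\M_{s_-}G_\pm . \]
Proposition \ref{prop:GN} applies to $f$ with $(p_1,p_2)$ and to $g$ with $(q_2,q_1)$.
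Together with the maximal theorem and H\"older's inequality, it gives
\begin{equation}\label{eq:H}
\|H_\pm\|_{r(\theta_\pm)}\lesssim\|F_\pm\|_{p(\theta_\pm)}\|G_\pm\|_{q(\theta_\pm)}
\lesssim\big([f]_{p_1}[g]_{q_2}\big)^{\theta_\pm}
\big(\|f\|_{p_2}\|g\|_{q_1}\big)^{1-\theta_\pm}.
\end{equation}

By Lemma \ref{lem:haj}, for almost all $x$ and $y$,
\[ |f(y)-f(x)|\,|g(y)-g(x)|\lesssim\dist(x,y)^{(1\pm\eps)\alpha}
\big(F_\pm(x)+F_\pm(y)\big)\big(G_\pm(x)+G_\pm(y)\big). \]
We insert this in \eqref{eq:Ct} and expand the product, which yields
\[ |C_t|\lesssim\sum_{k\geq0}2^{-k\delta}\big(2^kt^{1/m}\big)^{(1\pm\eps)\alpha}H_\pm
\lesssim t^{(1\pm\eps)\beta}H_\pm . \]
Using both signs and \eqref{eq:min}, we obtain
\begin{equation}\label{eq:dom}
\int_0^\infty|C_t|\,\frac{dt}{t^{1+\beta}}\lesssim
\int_0^\infty\min\big(t^{\eps\beta}H_+,t^{-\eps\beta}H_-\big)\frac{dt}t
\lesssim(H_+H_-)^{1/2}.
\end{equation}
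Now $1/r(\theta_+)+1/r(\theta_-)=2/r$ and $\theta_++\theta_-=1$. So H\"older's inequality
and \eqref{eq:H} give
\begin{equation}\label{eq:final}
\big\|(H_+H_-)^{1/2}\big\|_r\leq
\|H_+\|_{r(\theta_+)}^{1/2}\|H_-\|_{r(\theta_-)}^{1/2}
\lesssim\big([f]_{p_1}[g]_{q_2}\|f\|_{p_2}\|g\|_{q_1}\big)^{1/2}.
\end{equation}

It remains to let $\eta\to0$ in \eqref{eq:id}. By Theorem \ref{thm:bbw} in $L^{p_1}$ and
in $L^{q_2}$, the first two terms on the right converge in $L^r$ to $gL^\beta f$ and
$fL^\beta g$. The third converges in $L^r$ by \eqref{eq:dom}, \eqref{eq:final} and
dominated convergence. Theorem \ref{thm:bbw} in $L^r$ then shows that
$fg\in W^{\alpha,r}_L$ and that
\[ L^\beta(fg)-gL^\beta f-fL^\beta g=-c_\beta\int_0^\infty C_t\,\frac{dt}{t^{1+\beta}}. \]
The required bound is \eqref{eq:dom} combined with \eqref{eq:final}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
H\"older's inequality gives $\|fg\|_r\leq\|f\|_{p_1}\|g\|_{q_1}$, which settles the case
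$\alpha=0$. For $\alpha>0$, it also gives
\[ \|gL^\beta f\|_r+\|fL^\beta g\|_r\leq[f]_{p_1}\|g\|_{q_1}+\|f\|_{p_2}[g]_{q_2}. \]
By Theorem \ref{thm:comm} and $\sqrt{ab}\leq a+b$, the commutator obeys the same bound up
to a constant. This proves \eqref{eq:inhom} and \eqref{eq:hom}.
\end{proof}

\section{Algebra properties and higher order Sobolev spaces}\label{sec:alg}

\begin{proof}[Proof of Corollary \ref{cor:alg}]
Assertion (1) is Theorem \ref{thm:main} with $r=p_1=q_2=p$ and $p_2=q_1=\infty$. Under
$(P_s)$, it shows that the product is a bounded bilinear map for the norm
$\|L^\beta f\|_p+\|f\|_\infty$. The product and the inequality therefore pass to the
completion, which is (2).

For (3), the volume bound and \eqref{eq:ptw} give
$\|P_th\|_\infty\lesssim t^{-d/(mp)}\|h\|_p$ for $t\leq1$. With the notation of the proof
of Proposition \ref{prop:GN}, $f=P_1f+\sum_{j<0}P_{2^j}u_j$ in $L^p$, and
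$\|u_j\|_p\lesssim\ell_j^\alpha\|L^\beta f\|_p$ by Lemma \ref{lem:diff}. Hence
\[ \|f\|_\infty\lesssim\|f\|_p+\sum_{j<0}\ell_j^{\alpha-d/p}\|L^\beta f\|_p
\lesssim\|f\|_{W^{\alpha,p}_L}, \]
and we conclude by (1).
\end{proof}

\begin{rem}
The same proof reaches some orders above $1$. Assertions (1) and (2) of Corollary
\ref{cor:alg} remain true when
\[ 1<\alpha<\min(2,m,\delta)\qquad\text{and}\qquad\max(s,s_-)<p<s_+/\alpha . \]
Indeed, we still have $\beta<1$ and $\alpha<\delta$, and now $p(\theta)=p/\theta$. Choose
$\theta_0\in(1/2,1/\alpha)$ with $p/\theta_0<s_+$. Step 1 in the proof of Proposition
\ref{prop:GN} applies to $\theta_0$, because it only requires $\theta_0\alpha<1$ and
$\max(s,s_-)<p(\theta_0)<s_+$. Step 2 then gives \eqref{eq:GN} for all
$\theta<\theta_0$. This is enough, since Section \ref{sec:proof} only uses values of
$\theta$ close to $1/2$.
\end{rem}

\begin{thebibliography}{99}

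\bibitem{BBR}
N. Badr, F. Bernicot and E. Russ,
Algebra properties for Sobolev spaces -- applications to semilinear PDEs on manifolds,
{\it J. Anal. Math.} \textbf{118} (2012), 509--544.
Statement numbers refer to the July 2011 version, arXiv:1107.3826.

\bibitem{BBW}
H. Berens, P. L. Butzer and U. Westphal,
Representation of fractional powers of infinitesimal generators of semigroups,
{\it Bull. Amer. Math. Soc.} \textbf{74} (1968), 191--196.

\bibitem{BCF}
F. Bernicot, T. Coulhon and D. Frey,
Sobolev algebras through heat kernel estimates,
{\it J. \'Ec. polytech. Math.} \textbf{3} (2016), 99--161.

\bibitem{BF}
F. Bernicot and D. Frey,
Sobolev algebras through a ``carr\'e du champ'' identity,
arXiv:1612.00280.

\bibitem{BM}
H. Brezis and P. Mironescu,
Gagliardo--Nirenberg, composition and products in fractional Sobolev spaces,
{\it J. Evol. Equ.} \textbf{1} (2001), 387--404.

\bibitem{CS}
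A. P. Calder\'on and R. Scott,
Sobolev type inequalities for $p>0$,
{\it Studia Math.} \textbf{62} (1978), 75--92.

\bibitem{CG}
M. Caselli and L. Gennaioli,
A new Duhamel-type principle with applications to geometric (in)equalities,
arXiv:2603.29823.

\bibitem{CW}
R. Coifman and G. Weiss,
{\it Analyse harmonique non-commutative sur certains espaces homog\`enes},
Lecture Notes in Math. \textbf{242}, Springer, 1971.

\bibitem{CRT}
T. Coulhon, E. Russ and V. Tardivel-Nachef,
Sobolev algebras on Lie groups and Riemannian manifolds,
{\it Amer. J. Math.} \textbf{123} (2001), 283--342.

\bibitem{DA}
P. D'Ancona,
A short proof of commutator estimates,
arXiv:1709.01294.

\bibitem{GS}
A. E. Gatto and C. Segovia,
Product rule and chain rule estimates for the Haj{\l}asz gradient on doubling metric
measure spaces,
{\it Colloq. Math.} \textbf{105} (2006), 19--24.

\bibitem{GK}
A. Gulisashvili and M. A. Kon,
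Exact smoothing properties of Schr\"odinger semigroups,
{\it Amer. J. Math.} \textbf{118} (1996), 1215--1248.

\bibitem{Ha}
M. Haase,
{\it The functional calculus for sectorial operators},
Oper. Theory Adv. Appl. \textbf{169}, Birkh\"auser, 2006.

\bibitem{HK}
P. Haj{\l}asz and J. Kinnunen,
H\"older quasicontinuity of Sobolev functions on metric spaces,
{\it Rev. Mat. Iberoamericana} \textbf{14} (1998), 601--622.

\bibitem{He}
L. I. Hedberg,
On certain convolution inequalities,
{\it Proc. Amer. Math. Soc.} \textbf{36} (1972), 505--510.

\bibitem{KP}
T. Kato and G. Ponce,
Commutator estimates and the Euler and Navier--Stokes equations,
{\it Comm. Pure Appl. Math.} \textbf{41} (1988), 891--907.

\bibitem{KPV}
C. E. Kenig, G. Ponce and L. Vega,
Well-posedness and scattering results for the generalized Korteweg--de Vries equation via
the contraction principle,
{\it Comm. Pure Appl. Math.} \textbf{46} (1993), 527--620.

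\bibitem{LR}
O. E. Lanford III and D. W. Robinson,
Fractional powers of generators of equicontinuous semigroups and fractional derivatives,
{\it J. Austral. Math. Soc. Ser. A} \textbf{46} (1989), 473--504.

\bibitem{LS}
E. Lenzmann and A. Schikorra,
Sharp commutator estimates via harmonic extensions,
arXiv:1609.08547.

\bibitem{MS}
V. Maz'ya and T. Shaposhnikova,
On pointwise interpolation inequalities for derivatives,
{\it Math. Bohem.} \textbf{124} (1999), 131--148.

\bibitem{St}
R. Strichartz,
Multipliers on fractional Sobolev spaces,
{\it J. Math. Mech.} \textbf{16} (1967), 1031--1060.

\bibitem{W}
U. Westphal,
Ein Kalk\"ul f\"ur gebrochene Potenzen infinitesimaler Erzeuger von Halbgruppen und
Gruppen von Operatoren. Teil I: Halbgruppenerzeuger,
{\it Compositio Math.} \textbf{22} (1970), 67--103.

\end{thebibliography}
\end{document}
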